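\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bC{{\mathbf C}}
\newcommand\bF{{\mathbf F}}
\newcommand\bN{{\mathbf N}}
\newcommand\bQ{{\mathbf Q}}
\newcommand\bR{{\mathbf R}}
\newcommand\bZ{{\mathbf Z}}
\newcommand\cK{{\mathcal K}}
\newcommand\cO{{\mathcal O}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fm{{\mathfrak m}}
\newcommand\al{\alpha}
\newcommand\eps{\epsilon}
\newcommand\lam{\lambda}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
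\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}

\title[Rational singularities of jet schemes]{Rational singularities of jet schemes: quadrics, moment maps, and surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur proved that the equation $[x_1,y_1]+\ldots+[x_g,y_g]=0$ in $n\times n$ matrices defines a variety with rational singularities if $g\ge 2$. We show that in the same range all jet schemes of this variety have rational singularities, and that for $n\ge2$ all its $d$-fold iterated jet schemes do exactly when $g\ge 2^d$. This is a case of a necessary and sufficient criterion valid for every system of quadratic forms. We make the criterion explicit for all symplectic representations of reductive groups, in particular for all quivers, and apply it to representations of surface groups.
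\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X_m$ denote the $m$-jet scheme of a complex scheme $X$, so that $X_0=X$. The \emph{$d$-fold jet schemes} of $X$ are the schemes $(\cdots(X_{m_1})_{m_2}\cdots)_{m_d}$ with $m_1,\ldots,m_d\ge0$. Our first result is:

\begin{theorem}\label{thmMat}
Let $n\ge 2$, $g\ge 2$, and let $X$ be the scheme
$$
X=\{(x_1,y_1,\ldots,x_g,y_g)\in \Mat(n,\bC)^{2g}\mid [x_1,y_1]+\ldots+[x_g,y_g]=0\}.
$$

(a) For every $m\ge 0$, the jet scheme $X_m$ is a complete intersection variety with rational singularities.

(b) Let $d\ge1$. All $d$-fold jet schemes of $X$ have rational singularities if and only if $g\ge 2^d$.
\end{theorem}

Varieties are reduced and irreducible, and having rational singularities includes being normal.

The case $m=0$ of (a) is the main theorem of Budur \cite{B}; Aizenbud--Avni \cite{AA} had proved it for $g\ge 12$. Herbig--Schwarz--Seaton \cite{HSS} extended it to all semisimple Lie algebras and to many other moment maps. Vernet \cite{V} extended it to totally negative quivers, and repaired one case of an estimate in \cite{B}. By a theorem of Musta\c{t}\u{a} \cite{Mu}, these results amount to the irreducibility of the jet schemes. Part (a) improves irreducibility to rational singularities with no loss in the range of $g$.

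The closest earlier result on singularities of jet schemes that we know is due to Ishii--Sannai--Watanabe \cite{ISW}. They show that all jet schemes of a very general homogeneous hypersurface of degree $\delta$ in $\bC^N$ have rational singularities if $N\ge\delta^2$. For generalized jet schemes and their irreducibility, see \cite{Mu2}.

We deduce Theorem \ref{thmMat} from a criterion for an arbitrary homogeneous quadratic map $\mu:V\to Z$ of finite-dimensional complex vector spaces. Let $X=\mu^{-1}(0)$ as a scheme. By a \emph{local algebra} we mean a finite-dimensional commutative local $\bC$-algebra $A$. We write $X_A$ for the zero scheme of the induced map of complex vector spaces
$$
\mu_A:V\otimes A\to Z\otimes A.
$$
Its \emph{expected dimension} is $(\dim V-\dim Z)\dim A$; if it has this dimension, it is a complete intersection. The $d$-fold jet schemes are the $X_A$ with
$$A=\bC[s_1,\ldots,s_d]/(s_1^{m_1+1},\ldots,s_d^{m_d+1}).$$

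Let $b(v,v')=\mu(v+v')-\mu(v)-\mu(v')$. A \emph{weighting} of $b$ consists of bases $(v_i)$ of $V$ and $(z_k)$ of $Z$, and real numbers $w_i\ge0$ and $u_k\ge 0$, such that
$$
b(v_i,v_j)\in \mathrm{span}\{z_k\mid u_k\le w_i+w_j\}\quad\text{for all }i,j.
$$
In other words, the $k$-th equation of $X$ has order at least $u_k$ when the coordinates have weights $w_i$. For an integer $e\ge 1$, consider the following weighted form of the Tsen--Lang inequality:
\begin{equation}\tag{$W_e$}
\sum_k u_k^e\le \sum_i w_i^e\quad\text{for every weighting of }b.
\end{equation}

\begin{theorem}\label{thmQuad}
Let $\mu:V\to Z$ be a homogeneous quadratic map, $X=\mu^{-1}(0)$, and $d\ge 1$. The following are equivalent:

(i) for every local algebra $A$ of embedding dimension at most $d$, the scheme $X_A$ is a variety of the expected dimension with rational singularities;

(ii) all $d$-fold jet schemes of $X$ are varieties of the expected dimension with rational singularities;

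(iii) all $(d+1)$-fold jet schemes of $X$ have the expected dimension;

(iv) the inequality $(W_{d+1})$ holds.
\end{theorem}

The substance is the implication from (iv) to (i). It is proved as follows.
\begin{itemize}
\item As in \cite{B}, we use Musta\c{t}\u{a}'s theorem. It reduces (i) to the irreducibility of $X_B$ for local algebras $B$ in $d+1$ variables $s_1,\ldots,s_d,t$.
\item By a count with Gauss sums, it suffices to show that the quadrics of rank $r$ in the linear system defining $X_B$ form a family of dimension less than $r/2$.
\item We bound the tangent space to this family. A tangent vector vanishes on the radical of the quadric, a fact used in a similar way by Cohen--Moshkovitz \cite{CM}. On its own, this gives a bound which is too large by a factor of two.
\item We recover that factor by rescaling the variables by real powers of $t$ and using the tangency condition at every scale. The rates of rescaling come from an extremal weighting, in the spirit of Kempf's optimal one-parameter subgroups \cite{Ke}.
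\item Translation in $s_1$ satisfies all these conditions but is not tangent to the family. This makes the bound strict, as is needed in boundary cases such as $g=2$ in Theorem \ref{thmMat}(a).
\end{itemize}

For moment maps of reductive groups, $(W_e)$ is a comparison of dimensions.

\begin{theorem}\label{thmMom}
Let $G$ be a connected complex reductive group with Lie algebra $\fg$, let $V$ be a symplectic representation of $G$, and let $\mu:V\to\fg^*$ be the moment map. For $d\ge1$, the conditions of Theorem \ref{thmQuad} hold if and only if
$$
\codim V^{\fh}\ge 2^{d+1}\dim\fh\quad\text{for every ideal }\fh\subset\fg.
$$
\end{theorem}

Now let $Q$ be a connected quiver and $\al$ a dimension vector with positive entries. Let $X(Q,\al)$ be the zero scheme of the moment map of $(\prod_i\GL_{\al_i})/\bC^*$ acting on the representations of the double of $Q$. Put $n_a=\al_i\al_j$ for an arrow $a$ joining vertices $i\ne j$, and $n_a=\al_i^2-1$ for a loop $a$ at $i$. For a set $E$ of arrows, let $c(E)$ be the number of connected components left after deleting the arrows in $E$, and let $J(E)$ be the set of vertices which then meet no arrow.

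\begin{theorem}\label{thmQuiv}
(a) For $d\ge1$, the conditions of Theorem \ref{thmQuad} hold for $X(Q,\al)$ if and only if
$$
\sum_{a\in E}n_a\ge 2^d\Big(c(E)-1+\sum_{i\in J(E)}(\al_i^2-1)\Big)\quad\text{for every set $E$ of arrows.}
$$

(b) Let $Q$ be totally negative, that is, with at least two loops at each vertex and at least one arrow between any two vertices. Then all jet schemes of $X(Q,\al)$ are complete intersection varieties with rational singularities, unless $\al$ is $(1,1)$ or $(1,1,1)$ and any two distinct vertices are joined by exactly one arrow. In these two cases the conclusion is false.
\end{theorem}

Part (b) strengthens the main theorem of \cite{V}. The first exception is excluded there too. In the second, $X(Q,\al)$ has rational singularities but one of its jet schemes does not.

We turn to surface groups. Let $C_g$ be a compact Riemann surface of genus $g$. For a complex algebraic group $G$ and a local algebra $A$, we regard $G(A)$ as a complex algebraic group.

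\begin{theorem}\label{thmGrp}
Let $G\ne1$ be a connected complex semisimple group, and let $g,d\ge1$. The map
$$
G(A)^{2g}\to G(A),\qquad (x_1,y_1,\ldots,x_g,y_g)\mapsto\prod_{i=1}^g x_iy_ix_i^{-1}y_i^{-1}
$$
is flat with all fibers having rational singularities, for every local algebra $A$ of embedding dimension at most $d$, if and only if $g\ge2^d$.

For $g\ge2$, all jet schemes of $\Hom(\pi_1(C_g),G)$ and of $\Hom(\pi_1(C_g),\GL_n(\bC))$ have rational singularities.
\end{theorem}

The proof also gives:

\begin{theorem}\label{thmZeta}
Let $G$ be a connected semisimple group over a finite extension $F$ of $\bQ_p$, let $d\ge1$, and let $A$ be a finite-dimensional quotient of $F[s_1,\ldots,s_d]$. For every compact open subgroup $\Gamma\subset G(A)$, the sum
$$\zeta_\Gamma(\sigma)=\sum_\chi\chi(1)^{-\sigma}$$
over the continuous irreducible characters of $\Gamma$ converges at $\sigma=2^{d+1}-2$.
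\end{theorem}

Thus the quadratic bound of \cite{B} on the number of irreducible representations of $\SL_n(\bZ_p)$ also holds for $\SL_n(\bZ_p[s]/(f))$, for every prime $p$ and every monic polynomial $f$.

Section \ref{s2} contains the results on weightings. Theorem \ref{thmQuad} is proved in Section \ref{s3}. Theorems \ref{thmMat}, \ref{thmMom} and \ref{thmQuiv} are proved in Section \ref{s4}, and Theorems \ref{thmGrp} and \ref{thmZeta} in Section \ref{s5}.

\section{Quadratic maps and weightings}\label{s2}

We keep the notation $\mu$, $b$, $V$, $Z$, and also write $b$ for its bilinear extension over any commutative $\bC$-algebra. For subspaces $N_1,N_2$, we denote by $b(N_1,N_2)$ the span of the values of $b$ on $N_1\times N_2$. Given bases, we write $b(v_i,v_j)=\sum_k b_{ijk}z_k$. The condition defining a weighting is then
$$
b_{ijk}\ne0\ \Longrightarrow\ u_k\le w_i+w_j.
$$
It depends on the bases only through the filtrations by the subspaces $\mathrm{span}\{v_i\mid w_i\le\rho\}$ and $\mathrm{span}\{z_k\mid u_k\le\rho\}$. Taking all $w_i=0$ shows that $(W_e)$ implies $b(V,V)=Z$.

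\begin{prop}\label{propNec}
If all $e$-fold jet schemes of $X$ have the expected dimension, then $(W_e)$ holds.
\end{prop}

\begin{proof}
Fix a weighting and an integer $l\ge1$. Let $B=\bC[s_1,\ldots,s_e]/(s_1^m,\ldots,s_e^m)$, with $m$ larger than all $\lceil lw_i\rceil$ and $\lceil lu_k\rceil$, and let $\mathfrak n$ be its maximal ideal. The map $\mu_B$ sends
$$
V'=\bigoplus_i v_i\otimes\mathfrak n^{\lceil lw_i\rceil}\quad\text{into}\quad Z'=\bigoplus_k z_k\otimes\mathfrak n^{\lceil lu_k\rceil}.
$$
By homogeneity and upper semicontinuity, no fiber of $\mu_B$ has larger dimension than $X_B$. Hence $\codim Z'\le\codim V'$, that is,
$$
\sum_k\binom{\lceil lu_k\rceil+e-1}{e}\le\sum_i\binom{\lceil lw_i\rceil+e-1}{e}.
$$
Divide by $l^e$ and let $l\to\infty$.
\end{proof}

\begin{defn}
Consider a weighting of $b$ with strictly positive weights, denoted $a_i$ on $V$ and $c_k$ on $Z$. It defines gradings $V=\bigoplus V_\al$ and $Z=\bigoplus Z_\gamma$ by positive real numbers, with
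$$b(V_\al,V_{\al'})\subset\bigoplus_{\gamma\le\al+\al'}Z_\gamma.$$
The \emph{leading part} $b^0$ of $b$ is obtained by keeping only the components with $\gamma=\al+\al'$. A weighting of $b^0$ is \emph{homogeneous} if its bases consist of homogeneous vectors. We number such bases so that the $i$-th vector in $V$ has degree $a_i$ and the $k$-th vector in $Z$ has degree $c_k$.
\end{defn}

\begin{prop}\label{propOpt}
Assume $(W_{d+1})$ with $d\ge1$, and let $\eps>0$. There is a weighting of $b$ with strictly positive weights $(a,c)$ such that every homogeneous weighting $(w,u)$ of $b^0$ satisfies
\begin{equation}\label{eqOpt}
\sum_k c_ku_k^d\le(1+\eps)\sum_i a_iw_i^d.
\end{equation}
\end{prop}

\begin{proof}
Let $\Omega$ be the set of vectors $(w,u)$ which occur as the weights of a weighting of $b$. As the bases vary, there are finitely many possibilities for the set of $(i,j,k)$ with $b_{ijk}\ne0$. So $\Omega$ is a finite union of closed cones. It contains the vector with all $w_i=1$ and all $u_k=2$. On the strictly positive vectors of $\Omega$, consider
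$$
\Psi(w,u)=\sum_k u_k^{d+1}-(1+\eps)\sum_i w_i^{d+1}+\sum_k\log u_k+\sum_i\log w_i.
$$
Put $\|w\|=(\sum w_i^{d+1})^{1/(d+1)}$. By $(W_{d+1})$, all coordinates are at most $\|w\|$, and the first two terms of $\Psi$ add up to at most $-\eps\|w\|^{d+1}$. On a set where $\Psi$ is bounded below, the coordinates are therefore bounded above, and then also bounded away from zero. Hence $\Psi$ has a maximum. Choose a weighting whose weights $(a,c)$ attain it.

Let $(w',u')$ be a homogeneous weighting of $b^0$. In its bases, $b_{ijk}\ne0$ implies either $c_k<a_i+a_j$, or else $c_k=a_i+a_j$ and $u'_k\le w'_i+w'_j$. Thus $(a+\sigma w',c+\sigma u')\in\Omega$ for small $\sigma>0$, and the derivative of $\Psi$ in this direction is at most zero. The logarithms contribute a nonnegative amount to the derivative, so
\begin{equation}\label{eqFirst}
\sum_k c_k^du'_k\le(1+\eps)\sum_i a_i^dw'_i.
\end{equation}

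Finally, let $(w,u)$ be a homogeneous weighting of $b^0$, and set $w'_i=w_i^d/a_i^{d-1}$ and $u'_k=u_k^d/c_k^{d-1}$. If $b^0_{ijk}\ne0$, then $c_k=a_i+a_j$, and convexity of $x^d$ gives
$$
u'_k\le\frac{(w_i+w_j)^d}{(a_i+a_j)^{d-1}}\le w'_i+w'_j.
$$
So \eqref{eqFirst} applies to $(w',u')$, and it gives \eqref{eqOpt}.
\end{proof}

Let $S=\bC[s_1,\ldots,s_d]$. We grade $V\otimes S$ and $Z\otimes S$ by giving all of $S$ degree zero. For a finite-dimensional graded vector space $L$, put
$$
\wt L=\sum_\al\al\dim L_\al.
$$
The dual of $L_\al$ is again given degree $\al$, so that $\wt L^*=\wt L$. The next inequality is of the same kind as the Brunn--Minkowski inequalities for complements in \cite{MR}.

\begin{prop}\label{propCol}
Let $(a,c)$ be as in Proposition \ref{propOpt}. Let $N\subset V\otimes S$ be a graded $S$-submodule of finite codimension. Then $N'=b^0(N,N)$ has finite codimension in $Z\otimes S$, and
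$$
\wt\big((Z\otimes S)/N'\big)\le(1+\eps)\wt\big((V\otimes S)/N\big).
$$
\end{prop}

\begin{proof}
Order the monomials of $S$ by degree and then lexicographically. For $\mathbf n\in\bN^d$, let $N(\mathbf n)\subset V$ be the space of coefficients of $s^{\mathbf n}$ in the elements of $N$ which involve no larger monomial. For $x\in\bR_{\ge0}^d$, set $N(x)=N(\lfloor x\rfloor)$, rounding each coordinate down. Define $N'(x)\subset Z$ in the same way.

These subspaces are graded. They increase with each coordinate of $x$, since $N$ and $N'$ are $S$-modules. Multiplying leading terms and using $\lfloor x\rfloor+\lfloor y\rfloor\le\lfloor x+y\rfloor$, we obtain
\begin{equation}\label{eqMult}
b^0(N(x),N(y))\subset N'(x+y).
\end{equation}
Passing to leading terms preserves codimension in each degree. Hence
$$
\wt\big((V\otimes S)/N\big)=\int_{\bR^d_{\ge0}}\wt(V/N(x))\,dx,
$$
and likewise for $N'$. Outside a bounded set we have $N(x)=V$. By \eqref{eqOpt} with $w=0$ we have $b^0(V,V)=Z$, so also $N'(x)=Z$ outside a bounded set.

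Fix a unit vector $\theta\in\bR^d_{\ge0}$. The filtrations $\rho\mapsto N(\rho\theta)$ and $\rho\mapsto N'(\rho\theta)$ are increasing and right-continuous. Choose homogeneous bases and numbers $w_i,u_k\ge0$ such that, for all $\rho\ge0$,
$$
N(\rho\theta)=\mathrm{span}\{v_i\mid w_i\le\rho\},\qquad N'(\rho\theta)=\mathrm{span}\{z_k\mid u_k\le\rho\}.
$$
By \eqref{eqMult}, this is a homogeneous weighting of $b^0$. Moreover,
\begin{align*}
\int_0^\infty\wt(V/N(\rho\theta))\,\rho^{d-1}d\rho&=\frac1d\sum_i a_iw_i^d,\\
\int_0^\infty\wt(Z/N'(\rho\theta))\,\rho^{d-1}d\rho&=\frac1d\sum_k c_ku_k^d.
\end{align*}
Apply \eqref{eqOpt} and integrate over $\theta$.
\end{proof}

\section{Jets along zeros of quadratic maps}\label{s3}

Rational singularities will be detected by the following result.

\begin{theorem}[{\cite[Theorem 0.1]{Mu}}]\label{thmMus}
A complex locally complete intersection variety has rational singularities if and only if all its jet schemes are irreducible.
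\end{theorem}

The \emph{rank} and the \emph{radical} of $\xi\in Z^*$ are those of the symmetric bilinear form $\xi\circ b$. The next lemma is the classical point count by Gauss sums.

\begin{lemma}\label{lemGauss}
Let $Y_r\subset Z^*$ be the locus of elements of rank $r$. Assume that $Y_0=\{0\}$ and that $\dim Y_r<r/2$ for all $r\ge1$. Then $X$ is irreducible of dimension $\dim V-\dim Z$.
\end{lemma}

\begin{proof}
Choose a finitely generated subring of $\bC$ containing $1/2$ and the coefficients of $\mu$. The dimension and the number of irreducible components of the geometric fibers of a morphism of finite type are constructible functions. Reducing modulo a suitable maximal ideal, we may therefore work over a finite field of odd characteristic.

Let $\bF_q$ be an extension of this field and $\psi$ a nontrivial additive character. Then
$$
\#X(\bF_q)=q^{-\dim Z}\sum_{\xi\in Z^*(\bF_q)}\ \sum_{v\in V(\bF_q)}\psi(\xi(\mu(v))).
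$$
For $\xi$ of rank $r$, the inner sum has absolute value $q^{\dim V-r/2}$. Thus
$$\#X(\bF_q)=q^{\dim V-\dim Z}\big(1+O(q^{-1/2})\big).$$
By the Lang--Weil estimates \cite{LW}, $X$ has one geometric component of dimension $\dim V-\dim Z$ and none of larger dimension. There is none of smaller dimension, because $X$ is defined by $\dim Z$ equations.
\end{proof}

We need some linear algebra over the field $\cK=\bC((t^{\bR}))$ of Hahn series with real exponents. Let $\val$ be its valuation and $\cO$ its valuation ring. A bar denotes reduction modulo the maximal ideal. A vector $y\in\cK^n$ \emph{has a pole} if $y\notin\cO^n$. Its \emph{leading coefficient} is then $\overline{t^\rho y}\in\bC^n\setminus\{0\}$, where $\rho>0$ is least with $t^\rho y\in\cO^n$.

For an $n\times n'$ matrix $M$ over $\cK$, let $L(M)\subset\bC^n$ be the span of the leading coefficients of the vectors in $M\cO^{n'}$ which have a pole. Put
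$$
\pol M=\max_\Delta\,(-\val\Delta),
$$
where $\Delta$ runs over the minors of $M$ of all sizes, including the empty minor $1$. This is the sum of the orders of the poles in a Smith normal form of $M$ over $\cO$. If $M$ has entries in $\bC((t))$, it follows that
\begin{equation}\label{eqPol}
\pol M=\dim_\bC\,\mathrm{Image}\big(M:\bC[[t]]^{n'}\to\bC((t))^n/\bC[[t]]^n\big).
\end{equation}

\begin{lemma}\label{lemSlope}
Grade $\bC^n$ by weights $a_i>0$ and $\bC^{n'}$ by weights $a'_j\ge0$. For an $n\times n'$ matrix $M$ over $\cK$, set $M_\tau=\diag(t^{\tau a_i})\,M\,\diag(t^{\tau a'_j})$. For all but finitely many $\tau>0$, the subspaces $L(M_\tau)$ and $L(M_\tau^T)$ are graded. Moreover,
$$
\pol M=\int_0^\infty\big(\wt L(M_\tau)+\wt L(M_\tau^T)\big)\,d\tau.
$$
\end{lemma}

\begin{proof}
Let $\Delta_{IJ}$ be the minor of $M$ with rows $I$ and columns $J$, and write $a_I=\sum_{i\in I}a_i$ and $a'_J=\sum_{j\in J}a'_j$. The function $f(\tau)=\pol M_\tau$ is the maximum of the finitely many affine functions
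$$
-\val\Delta_{IJ}-\tau(a_I+a'_J),\qquad \Delta_{IJ}\ne0.
$$
It vanishes for large $\tau$. Fix $\tau$ at which distinct functions in this list take distinct values.

Write $M_\tau=PDQ^T$ in Smith normal form. Here $P$ and $Q$ are invertible over $\cO$, the first $h$ diagonal entries of $D$ have poles, and the others lie in $\cO$. Then $L(M_\tau)$ and $L(M_\tau^T)$ are spanned by the first $h$ columns of $\bar P$ and of $\bar Q$. Let $\pi$ and $\pi'$ be their Pl\"ucker vectors.

The matrix $\bigwedge^hD$ has exactly one entry of least valuation, and this valuation is $-f(\tau)$. Hence $t^{f(\tau)}\bigwedge^hM_\tau$ reduces to a nonzero multiple of $\pi\,\pi'^T$. So each pair $(I,J)$ with $\pi_I\pi'_J\ne0$ attains the maximum defining $f(\tau)$, and satisfies $a_I+a'_J=-f'(\tau)$.

In particular, $a_I$ is constant on the support of $\pi$. This means that $L(M_\tau)$ is graded, with $\wt L(M_\tau)=a_I$. Likewise $L(M_\tau^T)$ is graded, with $\wt L(M_\tau^T)=a'_J$. The integrand in the lemma is thus $-f'(\tau)$.
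\end{proof}

We now come to the main estimate.

\begin{prop}\label{propRank}
Assume $(W_{d+1})$ with $d\ge1$. Let $B$ be a local algebra of embedding dimension at most $d+1$, and let $r\ge1$. Every irreducible component $Y$ of the locus of elements of rank $r$ in $(Z\otimes B)^*$ satisfies
$$
\dim Y\le \frac r2-1.
$$
\end{prop}

\begin{proof}
Fix $\eps>0$ and a weighting $(a,c)$ as in Proposition \ref{propOpt}.

\smallskip
\emph{Step 1. Gram matrices.} Let $\fm=(s_1,\ldots,s_d)\subset S$. Write $B$ as a quotient of $S[t]/(\fm^l,t^l)$, and regard the elements of $(Z\otimes B)^*$ as linear forms on $Z\otimes S[t]$. This does not change their ranks. To leave room for one derivative, put
$$
U=V\otimes S/\fm^{l+1},\qquad W=Z\otimes S/\fm^{l+1}.
$$
These spaces have bases obtained by multiplying the bases of the weighting by the monomials of degree at most $l$. In this proof, $a_i$ and $c_k$ denote the degrees of these basis vectors, and $b_{ijk}$ the coefficients of $b:U\times U\to W$. It remains true that $b_{ijk}\ne0$ implies $c_k\le a_i+a_j$.

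We identify a linear form $\zeta$ on $W[t]/(t^l)$ with
$$\sum_{j=0}^{l-1}\zeta_jt^{-j-1}\in W^*\otimes\cK,\qquad\text{where }\zeta_j(z)=\zeta(t^jz).$$
For any $\zeta\in W^*\otimes\cK$, let $M(\zeta)$ be the Gram matrix of $\zeta\circ b$ on $U\otimes\cK$, and set
$$
M(\zeta)_\tau=\diag(t^{\tau a_i})\,M(\zeta)\,\diag(t^{\tau a_i}).
$$
For $\zeta\in Y$, the value of the linear form $\zeta$ on $b(v,v')$, with $v,v'\in U[t]$, is the residue of $v^TM(\zeta)v'$. So \eqref{eqPol} gives $\pol M(\zeta)=r$.

Each minor of $M(\zeta)$ is a polynomial in $t^{-1}$ whose coefficients are polynomial functions of $\zeta$. Give $Y$ its reduced structure. Choose a smooth point $\xi\in Y$ at which none of these finitely many coefficients vanishes, apart from those vanishing on all of $Y$.

\smallskip
\emph{Step 2. An extra direction.} Let $\partial=\partial/\partial s_1$ and $\xi'=\xi\circ\partial$. This linear form vanishes on $Z\otimes(\fm^{l+1},t^l)$, so it is covered by the identification in Step 1. We claim that $\xi'\notin T_\xi Y$.

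Choose $y_1,\ldots,y_r\in V\otimes S[t]$ which form a basis modulo the radical of $\xi$. Define complex $r\times r$ matrices by
$$
R_0(\zeta)_{ij}=\zeta(b(y_i,y_j)),\qquad R_1(\zeta)_{ij}=\zeta(s_1b(y_i,y_j)).
$$
For $\zeta\in Y$ near $\xi$, the matrix $R_0(\zeta)$ is invertible, so the $y_i$ also form a basis modulo the radical of $\zeta$. Multiplication by $s_1$ on this quotient is nilpotent and has matrix $R_0(\zeta)^{-1}R_1(\zeta)$. Thus $\phi(\zeta)=\tr(R_0(\zeta)^{-1}R_1(\zeta))$ vanishes on $Y$ near $\xi$.

Write $R_0,R_1$ for the values at $\xi$, and write $\partial y_j\equiv\sum_iC_{ij}y_i$ modulo the radical of $\xi$. The Leibniz rule gives
$$
R_0(\xi')=C^TR_0+R_0C,\qquad R_1(\xi')=R_0+C^TR_1+R_1C.
$$
The derivative of $\phi$ at $\xi$ in the direction $\xi'$ is therefore
$$
\tr\big(R_0^{-1}R_1(\xi')\big)-\tr\big(R_0^{-1}R_0(\xi')R_0^{-1}R_1\big)=r\ne0,
$$
which proves the claim. So $T=T_\xi Y\oplus\bC\xi'$ has dimension $\dim Y+1$.

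Let $E$ be a matrix whose columns form a $\bC$-basis of $T\subset W^*\otimes t^{-1}\bC[t^{-1}]$. By \eqref{eqPol}, $\dim T\le\pol E$. For $\tau>0$, put
$$
L_\tau=L(M(\xi)_\tau)\subset U^*,\qquad L'_\tau=L(\diag(t^{\tau c_k})E)\subset W^*.
$$
Apply Lemma \ref{lemSlope} to the symmetric matrix $M(\xi)$, and to $E$ with column weights zero. It shows that $L_\tau$ and $L'_\tau$ are graded for all but finitely many $\tau$, and that
\begin{equation}\label{eqInt}
\frac r2=\int_0^\infty\wt L_\tau\,d\tau,\qquad \dim Y+1\le\int_0^\infty\wt L'_\tau\,d\tau.
\end{equation}

\smallskip
\emph{Step 3. Tangency at every scale.} Fix $\tau>0$, and let $L_\tau^\perp\subset U$ be the annihilator of $L_\tau$. We show that
\begin{equation}\label{eqAnn}
L'_\tau\ \text{ annihilates }\ b^0(L_\tau^\perp,L_\tau^\perp).
\end{equation}
Since $2$ is a unit of the valuation ring $\cO$, there is a matrix $P$, invertible over $\cO$, such that $D=P^TM(\xi)_\tau P$ is diagonal. Arrange that exactly its first $h$ diagonal entries have poles. Their product $\Pi$ has valuation $-\pol M(\xi)_\tau$. Let $p_i$ be the columns of $P$. Then $L_\tau^\perp$ is spanned by the $\bar p_i$ with $i>h$, and for these $i$ the vector $M(\xi)_\tau p_i$ has no pole. We first prove that
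\begin{equation}\label{eqIntegral}
p_i^TM(\eta)_\tau\,p_j\in\cO\qquad\text{for }\eta\in T\text{ and }i,j>h.
\end{equation}

Let $\eta\in T_\xi Y$, and work over $\cK[\delta]/(\delta^2)$. By the choice of $\xi$, each minor of $M(\xi+\delta\eta)$ has the form $\Delta+\delta\Delta'$ with $\val\Delta'\ge\val\Delta$. Rescaling multiplies each minor by a power of $t$. Hence all minors of $M(\xi+\delta\eta)_\tau$ lie in $\Pi\cdot\cO[\delta]$. By the Cauchy--Binet formula, so do all minors of $D+\delta H$, where $H=P^TM(\eta)_\tau P$.

The leading principal minor of size $h$ is thus $\Pi(1+\delta\beta)$ with $\beta\in\cO$. Bordering it by row $i>h$ and column $j>h$ gives the minor
$$\Pi(1+\delta\beta)(D_{ij}+\delta H_{ij}),$$
because $\delta^2=0$. It follows that $H_{ij}\in\cO$, which is \eqref{eqIntegral}.

Now let $\eta=\xi'$. Let $\Lambda$ be the complex matrix of $\partial$ on the $V$-valued polynomials of degree at most $l$. It commutes with $\diag(t^{\tau a_i})$, so the Leibniz rule gives
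$$M(\xi')_\tau=\Lambda^TM(\xi)_\tau+M(\xi)_\tau\Lambda.$$
Since $M(\xi)_\tau p_i$ and $M(\xi)_\tau p_j$ have no pole, \eqref{eqIntegral} holds in this case too.

By linearity, \eqref{eqIntegral} holds for every $\eta$ in the $\cO$-span of $T$. Let $\eta^{(k)}$ be the coordinates of such an $\eta$. Suppose that the vector $(t^{\tau c_k}\eta^{(k)})_k$ has a pole of order $\rho>0$, with leading coefficient $\lam\in W^*$. The entries of $t^\rho M(\eta)_\tau$ are
$$
\sum_k b_{ijk}\,t^{\tau(a_i+a_j-c_k)}\cdot t^{\rho+\tau c_k}\eta^{(k)}.
$$
They lie in $\cO$, and since $\tau>0$ they reduce to the entries of the Gram matrix of $\lam\circ b^0$. Multiplying \eqref{eqIntegral} by $t^\rho$ and reducing, we get $\lam(b^0(\bar p_i,\bar p_j))=0$ for $i,j>h$. This proves \eqref{eqAnn}.

\smallskip
\emph{Step 4. Conclusion.} Let $\Sigma$ be the matrix of multiplication on $U$ by an element of $S$. It commutes with $\diag(t^{\tau a_i})$, and $b$ is $S$-bilinear, so $\Sigma^TM(\xi)_\tau=M(\xi)_\tau\Sigma$. Hence $\Sigma^TL_\tau\subset L_\tau$. The inverse image $N$ of $L_\tau^\perp$ in $V\otimes S$ is therefore an $S$-submodule of finite codimension.

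For all but finitely many $\tau$, both $N$ and $L'_\tau$ are graded. Then \eqref{eqAnn} and Proposition \ref{propCol} give
$$
\wt L'_\tau\le\wt\big((Z\otimes S)/b^0(N,N)\big)\le(1+\eps)\wt\big((V\otimes S)/N\big)=(1+\eps)\wt L_\tau.
$$
By \eqref{eqInt}, $\dim Y+1\le(1+\eps)r/2$. This holds for every $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmQuad}]
Clearly (i) implies (ii). An irreducible $m$-jet scheme of a variety has $m+1$ times the dimension of the variety, as one sees over the smooth locus. So (ii) implies (iii) by Theorem \ref{thmMus}. By Proposition \ref{propNec}, (iii) implies (iv).

Assume (iv), and let $B$ be a local algebra of embedding dimension at most $d+1$. Since $b(V,V)=Z$, the only element of rank zero in $(Z\otimes B)^*$ is $0$. By Proposition \ref{propRank}, Lemma \ref{lemGauss} applies to $\mu_B$. So $X_B$ is irreducible of the expected dimension.

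Let $A$ have embedding dimension at most $d$. The preceding paragraph applies to
$$(X_A)_m=X_{A[t]/(t^{m+1})}\qquad\text{for every }m\ge0.$$
For $m=0$ it shows that $X_A$ is an irreducible complete intersection. For $m=1$ it shows that the total space of the Zariski tangent spaces of $X_A$ has dimension $2\dim X_A$. Hence $X_A$ is generically smooth, and being Cohen--Macaulay, it is reduced. Theorem \ref{thmMus} now gives (i).
\end{proof}

\begin{rmk}\label{rmkCI}
Suppose that $X$ is a variety of the expected dimension and that $X_A$ has rational singularities. Then $X_A$ is a normal cone, hence a variety. Its open subset over the smooth locus of $X$ has dimension $\dim A\cdot\dim X$. So for such $X$, conditions (i) and (ii) only ask for rational singularities.
\end{rmk}

\begin{example}
Take a simple graph on a finite set $I$ and a symplectic vector space $(V_0,\omega)$. The associated graph variety \cite{AA,Ka} is defined in $V=V_0^I$ by one equation $\omega(x_i,x_j)=0$ for each edge $ij$.

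The pairs of filtrations underlying the weightings with given weights form a projective scheme, on which the torus $(\bC^*)^I$ acts. By the Borel fixed point theorem, it suffices to test $(W_2)$ on fixed pairs. These come from the standard basis of $Z$ and from a basis of each copy of $V_0$. Let $\bar w_i$ be the mean weight on the $i$-th copy. The determinant of $\omega$ in the bases at $i$ and $j$ has a nonzero term, so $u_{ij}\le\bar w_i+\bar w_j$. By convexity we may then take the weights constant on each copy. Thus $(W_2)$ says that
$$
\sum_{\text{edges }ij}(\bar w_i+\bar w_j)^2\le\dim V_0\sum_{i\in I}\bar w_i^2\qquad\text{for all }\bar w\in\bR_{\ge0}^I.
$$
So all jet schemes of the graph variety are varieties of the expected dimension with rational singularities exactly when $\dim V_0$ is at least the largest eigenvalue of the signless Laplacian of the graph.
\end{example}

\section{Moment maps}\label{s4}

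Let $(V,\omega)$ be a symplectic representation of a connected reductive group $G$. The moment map is $\mu(v)(x)=\frac12\omega(xv,v)$ for $x\in\fg$, so that $b(v,v')(x)=\omega(xv,v')$.

We test $(W_e)$ with Hermitian metrics, following the method of Kempf--Ness \cite{KN}; compare Derksen's $G$-stable rank \cite{De}. The metrics are chosen by minimizing a determinant, as in the theory of Brascamp--Lieb inequalities \cite{Ba}.

\begin{prop}\label{propMom}
Let $e\ge1$. The moment map satisfies $(W_e)$ if and only if $\codim V^\fh\ge2^e\dim\fh$ for every ideal $\fh\subset\fg$.
\end{prop}

\begin{proof}
We have $b(V^\fh,V)\subset\fh^\perp$. So there is a weighting with weight $0$ on $V^\fh$ and on $\fh^\perp$, weight $1$ on a complement of $V^\fh$, and weight $2$ on a complement of $\fh^\perp$. For this weighting, $(W_e)$ is the stated inequality.

Conversely, assume the inequality for all ideals, and fix $0<\nu<2^e$.

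\smallskip
\emph{Step 1. Choice of metrics.} Let $G_c\subset G$ be a maximal compact subgroup. Its image lies in a maximal compact subgroup of $\mathrm{Sp}(V)$. So $V$ has a $G_c$-invariant Hermitian inner product for which $v\mapsto\omega(v,\cdot)$ is an isometry onto $V^*$.

Write $V=V_1\oplus\cdots\oplus V_l$, where each $V_j$ is the sum of the isotypic components of one irreducible representation and of its dual. The decomposition is orthogonal for both $\omega$ and the inner product. Define invariant positive semidefinite Hermitian forms on $\fg$ by
$$\beta_j(x,x')=\tr(x'^*x|_{V_j}),\qquad \beta_y=\sum_j\exp(-y_j)\beta_j\quad\text{for }y\in\bR_{\ge0}^l.$$
Taking determinants in a fixed basis of $\fg$, put
$$
\Psi(y)=\log\det\beta_y+\nu^{-1}\sum_jy_j\dim V_j.
$$

We claim that $\Psi$ has a minimum on $\bR^l_{\ge0}$. To bound $\Psi(y)$ from below, renumber so that $0=y_0\le y_1\le\cdots\le y_l$. Let $h_j$ be the dimension of the ideal of elements acting trivially on $V_1\oplus\cdots\oplus V_j$, with $h_0=\dim\fg$. By assumption, $2^eh_j\le\sum_{i>j}\dim V_i$. In particular $h_l=0$, and $\beta_y$ is positive definite.

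We have $\beta_y\ge\exp(-y_j)(\beta_1+\cdots+\beta_j)$, and the sum in parentheses has rank $h_0-h_j$. So at least $h_0-h_j$ eigenvalues of $\beta_y$ are bounded below by a positive constant times $\exp(-y_j)$. Hence, for a constant $C$ independent of $y$,
\begin{align*}
\log\det\beta_y&\ge C-\sum_jy_j(h_{j-1}-h_j)=C-\sum_j(y_j-y_{j-1})h_{j-1}\\
&\ge C-2^{-e}\sum_jy_j\dim V_j.
\end{align*}
As $\nu<2^e$, the function $\Psi$ tends to infinity with $y$. This proves the claim.

Let $y$ be a minimum point, and put $\beta=\beta_y$ and $\theta_j=\exp(-y_j)$. The partial derivatives of $\Psi$ at $y$ are nonnegative. For any $\beta$-orthonormal basis $(x_k)$ of $\fg$, this says that
$$
\theta_j\sum_k\beta_j(x_k,x_k)\le\nu^{-1}\dim V_j.
$$
The operator $\Omega=\sum_kx_k^*x_k$ on $V$ does not depend on the orthonormal basis. Taking the basis in the Lie algebra of $G_c$ shows that $\Omega=-\sum x_k^2$ is a Casimir operator. It acts by the same scalar on an irreducible representation and on its dual, and so by a scalar $\kappa_j$ on $V_j$. The last inequality becomes $\theta_j\kappa_j\le\nu^{-1}$.

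\smallskip
\emph{Step 2. The inequality.} Let $\Theta$ act on $V_j$ by $\theta_j^{1/4}$, and consider any weighting. The Gram--Schmidt process, applied in order of increasing weight, preserves its two filtrations. So we may assume that $v_i=\Theta f_i$ for an orthonormal basis $(f_i)$ of $V$, and that $(z_k)$ is dual to a $\beta$-orthonormal basis $(x_k)$. Then $b_{ijk}=\omega(\Theta^2x_kf_i,f_j)$, whence $\sum_j|b_{ijk}|^2=\|\Theta^2x_kf_i\|^2$. Summing over $i$, respectively over $k$, gives
$$
\sum_{i,j}|b_{ijk}|^2=\beta(x_k,x_k)=1,\qquad\sum_{j,k}|b_{ijk}|^2=\langle\Theta^4\Omega f_i,f_i\rangle\le\nu^{-1}.
$$
If $b_{ijk}\ne0$, then $u_k^e\le2^{e-1}(w_i^e+w_j^e)$. Since $b_{ijk}=b_{jik}$, we get
$$
\sum_ku_k^e=\sum_{i,j,k}|b_{ijk}|^2u_k^e\le2^e\sum_{i,j,k}|b_{ijk}|^2w_i^e\le\frac{2^e}\nu\sum_iw_i^e.
$$
Now let $\nu$ tend to $2^e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMom}]
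Apply Proposition \ref{propMom} with $e=d+1$.
\end{proof}

\begin{example}\label{exAdj}
Let $\fg\ne0$ be semisimple and $V=\fg^{2g}$. The Killing form identifies $V$ with the cotangent bundle of $\fg^g$, and the moment map, up to sign, with $\sum[x_i,y_i]$. For every ideal $\fh$ we have $\codim V^\fh=2g\dim\fh$. So the conditions of Theorem \ref{thmQuad} hold exactly when $g\ge2^d$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thmMat}]
The scheme $X$ is the product of $\bC^{2g}$ with the zero scheme of Example \ref{exAdj} for $\mathfrak{sl}_n$. The case $d=1$ gives (a). Part (b) follows from the same example and Remark \ref{rmkCI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmQuiv}]
(a) Here $\fg=(\bigoplus_i\mathfrak{gl}_{\al_i})/\bC$. Apart from trivial summands, an arrow $a$ contributes to $V$ an irreducible representation of dimension $n_a$ and its dual, or nothing if $n_a=0$.

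An element $(x_i)$ acts trivially on the summand of a loop at $i$ exactly when $x_i$ is scalar. It acts trivially on the summand of an arrow joining $i\ne j$ exactly when $x_i$ and $x_j$ are the same scalar. So the ideal $\fh_E$ of elements acting trivially on the summands of all arrows outside $E$ satisfies
$$
\dim\fh_E=c(E)-1+\sum_{i\in J(E)}(\al_i^2-1),\qquad\codim V^{\fh_E}\le2\sum_{a\in E}n_a.
$$
Thus the condition of Theorem \ref{thmMom} implies the stated inequalities. Conversely, given an ideal $\fh$, let $E$ be the set of arrows on whose summands it acts nontrivially. Then $\fh\subset\fh_E$. Since $V^\fh$ is a subrepresentation, $\codim V^\fh=2\sum_{a\in E}n_a$. So the stated inequalities imply the condition of Theorem \ref{thmMom}.

(b) We check (a) for $d=1$. The loops at the vertices of $J(E)$ contribute at least $2\sum_{i\in J(E)}(\al_i^2-1)$ to the left-hand side. Put $c=c(E)$, and let $N_1,\ldots,N_c$ be the sums of the $\al_i$ over the components left after deleting $E$. The arrows between different components contribute at least $\sum_{j<j'}N_jN_{j'}$. This is at least $2(c-1)$ if $c=1$, if $c\ge4$, or if some $N_j\ge2$.

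In the remaining cases, $\al$ is $(1,1)$ or $(1,1,1)$ and $E$ contains all arrows which are not loops. The inequality asks for at least two, respectively four, such arrows. It fails exactly in the two listed cases. In the first, $X(Q,\al)$ is reducible. In the second, it is the product of an affine space and the complete intersection variety $x_1y_1=x_2y_2=x_3y_3$, and Remark \ref{rmkCI} applies.
\end{proof}

\begin{rmk}
Theorem \ref{thmQuad} is false for $d=0$. By Proposition \ref{propMom}, the single commutator on $\mathfrak{sl}_n$, $n\ge2$, satisfies $(W_1)$, but the commuting scheme does not have the expected dimension. For rational singularities of $X$ alone, we obtain the sufficient condition $(W_2)$ and do not claim a classification.
\end{rmk}

\section{Representations of surface groups}\label{s5}

For a linear algebraic group $H$ over a field of characteristic zero, let $\Phi:H^{2g}\to H$ be the product of $g$ commutators, and let $\mathbf 1=(1,\ldots,1)$. The following local model is well known; compare Goldman--Millson \cite{GM}. We recall the proof, since our groups are not reductive.

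\begin{lemma}\label{lemLoc}
The completion of $\Phi^{-1}(1)$ at $\mathbf 1$ is isomorphic to the completion at $0$ of the subscheme of $\mathrm{Lie}(H)^{2g}$ defined by $\sum[x_i,y_i]=0$.
\end{lemma}

\begin{proof}
In the completed free Lie algebra over $\bQ$ on the $x_i$ and $y_i$, we have
$$
\log\prod_i\exp(x_i)\exp(y_i)\exp(-x_i)\exp(-y_i)=\sum_i[x_i,y_i]+(\text{terms of degree}\ge3).
$$
A homogeneous term of degree $j\ge3$ can be written as $\sum_i([x_i,p_i]+[q_i,y_i])$, with $p_i$ and $q_i$ of degree $j-1$. The substitution $x_i\mapsto x_i-q_i$, $y_i\mapsto y_i-p_i$ removes it and changes no term of lower degree. The successive substitutions converge to an automorphism. Evaluate it on $\mathrm{Lie}(H)$ and compose with the formal exponential map.
\end{proof}

A morphism of smooth varieties is \emph{FRS} at a point if it is flat there and the fiber through the point has rational singularities near it. We use the analytic criterion of Aizenbud--Avni. In it, local fields are non-archimedean, and a Schwartz measure is one with a locally constant density of compact support.

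\begin{theorem}[{\cite[Theorem 3.4]{AA}}]\label{thmAA}
Let $\phi:M\to M'$ be a morphism of smooth varieties over a finitely generated field $k$ of characteristic zero, and let $x\in M(k)$. The following are equivalent:

(a) $\phi$ is FRS at $x$;

(b) there is a Zariski open neighborhood $U$ of $x$ such that, for every local field $F\supset k$, the pushforward of every Schwartz measure on $U(F)$ has continuous density;

(c) for every finite extension $k'/k$, there are a local field $F\supset k'$ and a nonnegative Schwartz measure on $M(F)$, not vanishing at $x$, whose pushforward has continuous density.
\end{theorem}

The two proofs below follow the argument of \cite{AA} for semisimple groups.

\begin{proof}[Proof of Theorem \ref{thmZeta}]
Let $g\ge2^d$. Choose a finitely generated subfield $k\subset F$ over which $G$ and $A$ are defined, and an embedding $k\subset\bC$. Let $H$ be the Weil restriction of $G$ along the $k$-form of $A$, so that $H(F)=G(A)$.

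Over $\bC$, the algebra becomes a product of local algebras of embedding dimension at most $d$. So the quadratic cone in Lemma \ref{lemLoc} becomes a product of schemes which, by Example \ref{exAdj}, have the expected dimension and rational singularities. Both properties pass to products and can be read off from completed local rings. Hence $\Phi$ is FRS at $\mathbf 1$.

By Theorem \ref{thmAA}, there is an open subgroup $\Gamma_0\subset\Gamma$ such that the pushforward under $\Phi$ of the Haar probability measure of $\Gamma_0^{2g}$ has bounded density. By the formula of Frobenius, the mean of this density over an open normal subgroup $\Gamma_1\subset\Gamma_0$ is $\zeta_{\Gamma_0/\Gamma_1}(2g-2)$. Thus $\zeta_{\Gamma_0}(2g-2)<\infty$.

Each irreducible character of $\Gamma$ lies over one of $\Gamma_0$ of no larger degree, and at most $[\Gamma:\Gamma_0]$ lie over a given one. So $\zeta_\Gamma(2g-2)<\infty$. Take $g=2^d$.
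\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGrp}]
Let $g\ge2^d$. Embed $H=G(A)$ in some $\GL_N$, and let $x\in H^{2g}$. Choose a finitely generated field $k$ over which all these data are defined, and let $k'/k$ be finite. By Cassels' theorem \cite{Ca}, $k'$ embeds in some $\bQ_p$ so that any prescribed finite set of nonzero elements is sent to units. We may thus arrange that $x\in\Gamma^{2g}$, where $\Gamma=H(\bQ_p)\cap\GL_N(\bZ_p)$.

By the formula of Frobenius, the pushforward of the Haar probability measure of $\Gamma^{2g}$ has Fourier series $\sum_\chi\chi(1)^{1-2g}\chi$. This series converges uniformly by Theorem \ref{thmZeta}, so the pushforward has continuous density. By Theorem \ref{thmAA}, $\Phi$ is FRS at $x$.

Conversely, suppose that $\Phi$ is FRS at $\mathbf 1$ for every $A$ of embedding dimension at most $d$. By Lemma \ref{lemLoc}, each of the corresponding cones $X_A$ of Example \ref{exAdj} has the expected dimension and rational singularities at its vertex, and hence everywhere. Being a normal cone, it is a variety. So $g\ge2^d$.

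For $A=\bC[s]/(s^{m+1})$, the fiber $\Phi^{-1}(1)$ is the $m$-jet scheme of $\Hom(\pi_1(C_g),G)$. This proves the last assertion for $G$. Finally, scalar multiplication gives a surjective \'etale morphism
$$
\Hom(\pi_1(C_g),\SL_n(\bC))\times(\bC^*)^{2g}\to\Hom(\pi_1(C_g),\GL_n(\bC)),
$$
see \cite[\S5]{B}. It induces surjective \'etale morphisms of jet schemes, which gives the assertion for $\GL_n$.
\end{proof}

\end{document}
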